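\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\DeclareMathOperator{\KA}{\mathit{KM}}
\DeclareMathOperator{\KP}{\mathit{K}}
\DeclareMathOperator{\m}{\mathbf{m}}
\DeclareMathOperator{\A}{\mathbf{a}}
\DeclareMathOperator{\diam}{diam}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{The sum $2^{\KA(x)-\KP(x)}$ over all prefixes $x$ of an $N$-bit string can be of order $\log N$, and not more}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\KP$ be prefix complexity and $\KA$ be a priori complexity. Andreev and Kumok proved that the sum of $2^{\KA(x)-\KP(x)}$ over the prefixes $x$ of a binary sequence can diverge. We find the exact rate. The maximum of this sum over $N$-bit strings is $\Theta(\log N)$. For a computable non-decreasing $g$, the partial sums along some infinite sequence are $\Omega(g(N))$ if and only if $\sum g(N)/(N\log^2N)$ converges; one computably enumerable set works for all such $g$. A sequence has at most $O(2^d\log d)$ prefixes with $\KP(x)-\KA(x)\le d$, and this bound is attained for almost all $d$. We also show that the sum can diverge for a K-trivial set, and answer a question of Bauwens and Kuznetsov about Solomonoff's predictor.
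\end{abstract}

\section{Introduction}

A probabilistic machine can produce a string in two senses: it can print the string and halt, or it can print the string and go on printing. Each sense has its own a priori probability, and this paper measures the gap between the two. We first recall the notions involved; the standard facts that we use can be found in~\cite{SUV}. Logarithms are binary. We write $x\sqsubseteq y$ if $x$ is a prefix of a string $y$, and $x\sqsubset\omega$ if $x$ is a prefix of an infinite sequence $\omega$. The empty string is $\Lambda$.

Among the lower semicomputable non-negative functions on strings (or integers) with sum at most $1$ there is one that is maximal up to a constant factor. It is the \emph{discrete a priori probability} $\m$, and $-\log\m(x)$ is the \emph{prefix complexity} $\KP(x)$, up to $O(1)$. In the same way $\m(d\mid u)$ is maximal among the lower semicomputable functions whose sum over $d\ge0$ is at most $1$ for each condition~$u$. A \emph{flow}, or continuous semimeasure, is a non-negative function $a$ on strings with $a(\Lambda)\le1$ and $a(x)\ge a(x0)+a(x1)$. Its values on pairwise incomparable strings add up to at most~$1$. The \emph{continuous a priori probability} $\A$ is a maximal lower semicomputable flow, and $\KA(x)=-\log\A(x)$.

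By a formula of G\'acs, $\omega$ is Martin-L\"of random with respect to a computable measure $P$ if and only if $\sum_{x\sqsubset\omega}\m(x)/P(x)$ is finite; for the uniform measure this contains the ample excess lemma of Miller and Yu~\cite{MY}. An attempt to define randomness with respect to semimeasures puts $\A$ in the place of $P$. This leads to the quantities
$$
r(x)=\frac{\m(x)}{\A(x)},\qquad
S_N(\omega)=\sum_{x\sqsubset\omega,\ |x|\le N}r(x),\qquad
\nu_d(\omega)=\#\{x\sqsubset\omega: r(x)\ge2^{-d}\}.
$$
Up to a constant factor, $r(x)$ is $2^{\KA(x)-\KP(x)}$.

Lempp, Miller, Ng and Turetsky showed that $r(x)\to0$ along every sequence (unpublished, see~\cite{AK}). Miller asked whether $\sum r(x)$ always converges. Andreev and Kumok~\cite{AK} proved that it does not, even for characteristic sequences of computably enumerable (c.e.)\ sets. The best quantitative bounds known to us are due to Bauwens and Kuznetsov~\cite{BK}, who state them for the errors of Solomonoff's predictor but prove them in the game of~\cite{AK}. In our notation, their upper bounds are
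$$
S_N(\omega)=O\bigl(\log^2N\,(\log\log N)^2\bigr),\qquad
\nu_d(\omega)=O(2^dd^2),\qquad
\sum_{x\sqsubset\omega}r(x)^\gamma=O(1)\ \text{ for }\gamma>1.
$$
From the strategy of~\cite{AK} they also extract a lower bound $\Omega(\log N/(\log\log N)^2)$ for infinitely many finite strings.

We close this gap, both for strings and for infinite sequences (Theorem~\ref{th:main}), and find all computable monotone $f$ for which $\sum f(r(x))$ always converges (Theorem~\ref{th:gauge}). These results suggest that the $t$th largest ratio along a sequence is $O(1/t)$, that is, $\nu_d=O(2^d)$. This turns out to be false: the correct order is $2^d\log d$ (Theorem~\ref{th:count}).

The last two sections deal with questions from the papers just mentioned. Andreev and Kumok asked whether convergence of the sum is related to K-triviality; we show that neither property implies the other. Bauwens and Kuznetsov asked whether their error bounds, which are exponential in the complexity of the pattern being predicted, can be made polynomial; we make them linear.

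One simple fact will be used throughout.

\begin{proposition}\label{prop:subtree}
$\sum_{y\sqsupseteq x}\m(y)=O(\A(x))$.
\end{proposition}

\begin{proof}
As a function of $x$, the left-hand side is a lower semicomputable flow.
\end{proof}

\textbf{Remark}. Our statements do not change if $\m$ is multiplied by a constant, so we assume that $\sum_{y\sqsupseteq x}\m(y)\le\A(x)$. In particular, $r(x)\le1$.

\section{Main results and the plan of the proof: both sides of the game}\label{sec:main}

\begin{theorem}\label{th:main}
\textup{(a)} $\max_\omega S_N(\omega)=\Theta(\log N)$ for $N\ge2$.

\textup{(b)} The sum $\sum_{x\sqsubset\omega}r(x)/\log(|x|+2)$ is bounded by a constant independent of~$\omega$. In particular, $S_N(\omega)=o(\log N)$ for each $\omega$.

\textup{(c)} There is a c.e.\ set whose characteristic sequence $\alpha$ has the following property. Let $g$ be positive, computable and non-decreasing. If
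$$\sum_{N\ge2}\frac{g(N)}{N\log^2N}<\infty,$$
then $S_N(\alpha)=\Omega(g(N))$. If this series diverges, no sequence $\omega$ has $S_N(\omega)=\Omega(g(N))$. Moreover, $\limsup S_N(\alpha)/g(N)=\infty$ whenever $g(N)=o(\log N)$.
\end{theorem}

Here $\Omega$ means a bound for \emph{all} large $N$. For instance, the partial sums can stay above $\log N/(\log\log N)^{1.01}$, but not above $\log N/\log\log N$.

\begin{theorem}\label{th:gauge}
Let $f$ be non-decreasing on $[0,1]$, with $f(0)=0$ and $f(2^{-d})$ computable from $d$. If $\sum_d2^df(2^{-d})<\infty$, then $\sum_{x\sqsubset\omega}f(r(x))$ is bounded uniformly in $\omega$. Otherwise this sum is infinite for the sequence $\alpha$ of Theorem~\ref{th:main}.
\end{theorem}

\begin{theorem}\label{th:count}
\textup{(a)} $\nu_d(\omega)=O(2^d\KP(d))=O(2^d\log d)$, uniformly in $\omega$ and $d\ge2$.

\textup{(b)} There is $c>0$ such that, for every $D$, the inequality $\max_\omega\nu_d(\omega)\ge c\,2^d\log d$ holds for all positive $d\le D$ with $O(\sqrt D)$ exceptions.

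\textup{(c)} There is a c.e.\ set whose characteristic sequence $\beta$ satisfies $\limsup\nu_d(\beta)/(2^dh(d))=\infty$ for every positive computable $h(d)=o(\log d)$.
\end{theorem}

By (a), some exceptions in (b) are unavoidable. We do not know whether a single sequence can have $\nu_d\ge c\,2^d\log d$ infinitely often.

We use the game of~\cite{AK}. Mathematician (\textbf{M}) increases weights on the vertices of the binary tree, keeping their total bounded. Adversary (\textbf{A}) increases a flow. \textbf{M} wants a branch along which the ratios of weight to flow are large. For the lower bounds we let \textbf{A} approximate $\A$ from below and give a computable strategy for \textbf{M}; her weights are then $O(\m)$. Section~\ref{sec:attack} reduces this task to finite combinatorics, and Section~\ref{sec:boards} does the combinatorics.

For the upper bounds we play for \textbf{A}, who will face infinitely many opponents at once. Call a non-negative function $w$ on strings \emph{admissible} if $\sum_{y\sqsupseteq x}w(y)\le\A(x)$ for all $x$.

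\begin{lemma}\label{lem:upper}
Let $w_1,w_2,\ldots$ be admissible and uniformly lower semicomputable. Put $\rho_e(x)=w_e(x)/\A(x)$ and $\Delta_e(x)=\lfloor-\log\rho_e(x)\rfloor$. Then
$$\sum_{x\sqsubset\omega,\ w_e(x)>0}\rho_e(x)\,\m(\Delta_e(x)\mid x,e)=O(\KP(e))$$
uniformly in $e$ and $\omega$.
\end{lemma}

The proof is in Section~\ref{sec:defence}. Let us see how the lemma gives all the upper bounds. Note that $\Delta_e\ge0$ and $2^{-\Delta_e-1}<\rho_e\le2^{-\Delta_e}$.

First, $\m(d\mid x,e)=\Omega(1/\log(|x|+2))$ for $d\le2\log(|x|+2)$. The prefixes with larger $\Delta_e(x)$ have $\rho_e(x)\le(|x|+2)^{-2}$, so they contribute $O(1)$ in total. Hence
\begin{equation}\label{eq:log}
\sum_{x\sqsubset\omega}\frac{\rho_e(x)}{\log(|x|+2)}=O(\KP(e)).
\end{equation}
Second, if $f$ is as in Theorem~\ref{th:gauge} and $\sum2^df(2^{-d})<\infty$, then $\m(d\mid x,e)=\Omega(2^df(2^{-d}))$. Since $f(\rho_e)\le2\rho_e\cdot2^{\Delta_e}f(2^{-\Delta_e})$, we get
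\begin{equation}\label{eq:gauge}
\sum_{x\sqsubset\omega}f(\rho_e(x))=O_f(\KP(e)).
\end{equation}

Now let $w_e=\m$ for all $e$. With $e=1$, formula~\eqref{eq:gauge} is the first half of Theorem~\ref{th:gauge}, and~\eqref{eq:log} is the bound in Theorem~\ref{th:main}(b). This bound implies $S_N=O(\log N)$ uniformly, and $S_N(\omega)=o(\log N)$ by dominated convergence. Changing the order of summation, we also get
$$\sum_{N\ge2}\frac{S_N(\omega)}{N\log^2N}=O\Bigl(\sum_{x\sqsubset\omega}\frac{r(x)}{\log(|x|+2)}\Bigr)=O(1),$$
which proves the negative statement in Theorem~\ref{th:main}(c).

Finally, take $e=d$. For $0\le\Delta\le d$ we have $\m(\Delta\mid x,d)=\Omega(2^{\Delta-d})$. So each prefix with $r(x)\ge2^{-d}$ contributes $\Omega(2^{-d})$ to the sum in Lemma~\ref{lem:upper}. This proves Theorem~\ref{th:count}(a).

\section{Finite boards are enough}\label{sec:attack}

A \emph{board} consists of positive integers $n,q_0,\ldots,q_{n-1}$ and a family of non-empty subsets of $\{0,\ldots,n-1\}$, called \emph{good}, such that
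\begin{quote}
$(*)$ every $L\subset\{0,\ldots,n-1\}$ with $|L|>7n/8$ contains some $j$ for which $L\cap[0,j]$ is good.
\end{quote}
The \emph{size} of the board is $Q=\sum q_i$. A sequence $\omega$ \emph{realizes} the board with \emph{factor} $\theta$ if there is a good set $L$, with maximal element $j$, and to each $i\in L$ one can assign $q_i$ prefixes $x$ of $\omega$ with
$$r(x)\ge\frac{\theta}{q_i(j-i+1)},$$
all the assigned prefixes being different. The \emph{depth} of the realization is the largest length of these prefixes.

\begin{lemma}\label{lem:transfer}
Let $B_1,B_2,\ldots$ be a computable sequence of boards, of sizes $Q_1,Q_2,\ldots$. Then there is $c>0$ such that

\textup{(a)} each $B_k$ is realized by some sequence with factor $c$ and depth at most $k+1+2^kQ_k$;

\textup{(b)} the characteristic sequence of one c.e.\ set realizes every $B_k$ with factor $c\m(k)$ and depth at most $\prod_{l\le k}(1+2Q_l)$.
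\end{lemma}

As in~\cite{AK}, \textbf{M} will walk away from a subtree that has received too much flow. Her strategy, however, needs no recursion. She keeps a \emph{current sequence} of bits, in which she only changes zeros to ones, and plays \emph{attacks} of the following kind.

An attack is given by a board, an integer $R\ge1$, and $Q$ consecutive positions that contain zeros. The bits to the left of these positions do not change while the attack lasts. The positions are divided into \emph{cells} $0,\ldots,n-1$ of lengths $q_0,\ldots,q_{n-1}$, which \textbf{M} visits from left to right. On entering cell $j$ she adds weight $1/(Rnq_j)$ to each of the $q_j$ prefixes of the current sequence that end in this cell. The shortest of them is called $x_j$. A visited cell is \emph{alive} until \textbf{M} \emph{kills} it by filling it with ones.

Let $j$ be the current cell and $L$ the set of alive cells, so that $j=\max L$. In one step \textbf{M} looks at the current approximation $a$ to $\A$ and acts as follows.
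\begin{enumerate}
\item If $a(x_i)>8(j-i+1)/(Rn)$ for some $i\in L$, she takes the least such $i$, kills all the cells in $[i,j]$, and leaves cell $j$. We call $[i,j]$ a \emph{cut}.
\item Otherwise, if $L$ is not good, she leaves cell $j$ without changing any bit.
\item Otherwise she stays in cell $j$.
\end{enumerate}
After leaving cell $j$ she enters cell $j+1$. If she leaves the last cell, the attack \emph{fails}. If she stays in some cell forever, it \emph{succeeds}. In any case the attack uses total weight at most $1/R$.

\begin{lemma}\label{lem:attack}
If the attack succeeds, the final set $L$ is good. For each $i\in L$, the $q_i$ strings weighted in cell $i$ are prefixes of the final sequence, and their ratio of weight to $\A$ is at least $1/(8q_i(j-i+1))$, where $j=\max L$.

If the attack fails, some pairwise incomparable strings $x_i$, called its \emph{witnesses}, have $\sum\A(x_i)>1/R$.
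\end{lemma}

\begin{proof}
Suppose that the attack succeeds. Then $L$ is good, and $\A(x_i)\le8(j-i+1)/(Rn)$ for $i\in L$, since rule~1 never applies again. The strings weighted in cell $i$ extend $x_i$, so the same bound holds for them. They are still prefixes of the current sequence, because a later cut starting at or before $i$ would have killed $i$.

Suppose that the attack fails, and let $L$ be the set of cells alive at its end. For $j\in L$, no cut has ever contained $j$. So \textbf{M} left cell $j$ by rule~2, and the set of cells alive at that moment was $L\cap[0,j]$. Thus this set is not good. By~$(*)$, at least $n/8$ cells have been killed.

A cut starts at an alive cell, so each earlier cut lies either inside it or to its left. Hence the killed cells form a disjoint union of maximal cuts $[i,j]$. Take the corresponding strings $x_i$ as witnesses. Then
$$\sum\A(x_i)>\frac{8}{Rn}\cdot\frac n8=\frac1R.$$
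If $[i,j]$ and $[i',j']$ are maximal cuts and $i<i'$, then cell $i$ was killed before cell $i'$ was entered. So $x_{i'}$ has a one in the position where $x_i$ ends with a zero, and the two strings are incomparable.
\end{proof}

Attacks are played in \emph{series}, with the same board and the same $R$. When an attack fails or is abandoned, \textbf{M} fills all its positions with ones and starts a new attack in the next $Q$ positions. Witnesses of different attacks in a series are incomparable, again because the later one has a one where the earlier one ends with a zero. So a series has fewer than $R$ failures.

\begin{proof}[Proof of Lemma~\ref{lem:transfer}]
(a) For all $k\ge1$ in parallel, play a series with board $B_k$ and $R=2^k$ on a separate current sequence that starts with $0^k1$. No attack is abandoned. Let $u_k<2^k$ be the number of failures; attack number $u_k+1$ succeeds, within the required depth. The witnesses of all the series are pairwise incomparable, so $\sum u_k2^{-k}\le1$. The total weight is therefore at most $\sum(u_k+1)2^{-k}\le2$. Hence the weights are $O(\m)$, and Lemma~\ref{lem:attack} gives the result.

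(b) Let $R_1=1$ and $R_{k+1}=R_k(1+2Q_k)$. Now there is one current sequence, initially zero, with positions $1,2,\ldots$. The $k$th series uses $B_k$, $R=R_k$, and the positions in $[R_k,R_{k+1})$, where there is room for $2R_k$ attacks. The series make their steps in turn, each infinitely often. Before each step the $k$th series checks whether some bit before position $R_k$ has changed since its current attack began; if so, it abandons this attack.

A bit changes at most once, so fewer than $R_k$ attacks are abandoned. Fewer than $R_k$ fail. Thus there is enough room, the last attack succeeds, and the $k$th series uses total weight at most $2$. The limit sequence is the characteristic sequence of a c.e.\ set. Multiply the weights of the $k$th series by $\m(k)$ and add them over $k$. The result is lower semicomputable and has sum at most $2$, so it is $O(\m)$. It remains to apply Lemma~\ref{lem:attack}.
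\end{proof}

\section{How to choose the boards}\label{sec:boards}

We will use several times that $\m(k_t)=\Omega(2^{-t})$ for every computable sequence $k_1,k_2,\ldots$. The letter $c$ denotes positive constants, not always the same.

\subsection*{Boards for the sum}

Let all $q_i$ be $1$. Call $L=\{i_1>i_2>\cdots\}$ good if $|L|\ge n/2$ and $i_1-i_t+1\le2t$ for all $t$.

Condition $(*)$ is a discrete form of the rising sun lemma. Given $L$ with $|L|>7n/8$, put $F(j)=2|L\cap[0,j]|-(j+1)$ for $-1\le j<n$, and let $j$ be the first point where $F$ is maximal. Then
$$|L\cap[0,j]|\ge F(j)\ge F(n-1)>3n/4.$$
Also $F(j)>F(j')$ for all $j'<j$, so more than half of each interval $(j',j]$ belongs to $L$. Hence $j\in L$, and the $t$th largest element of $L\cap[0,j]$ is among the last $2t$ points of $[0,j]$. So $L\cap[0,j]$ is good.

A sequence that realizes this board with factor $\theta$ has different prefixes $y_t$, $1\le t\le n/2$, with $r(y_t)\ge\theta/(2t)$.

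\begin{proof}[Proof of the lower bounds in Theorems~\ref{th:main} and~\ref{th:gauge}]
Apply Lemma~\ref{lem:transfer}(a) with $n=2^{k+1}$. It gives a sum $\Omega(k)$ within depth $k+1+2^{2k+1}$. As $S_N$ is non-decreasing in $N$, Theorem~\ref{th:main}(a) follows.

Next apply Lemma~\ref{lem:transfer}(b) with $n=2N_k$, where $N_k=2^{2^k}$, and call the resulting sequence $\alpha$. The depth is at most $\prod_{l\le k}2^{2^l+3}\le N_{k+2}$. So for every $k$ the sequence $\alpha$ has different prefixes $y_1,\ldots,y_{N_k}$ of length at most $N_{k+2}$ with
\begin{equation}\label{eq:harmonic}
r(y_t)\ge c\m(k)/t.
\end{equation}
In particular, $S_{N_{k+2}}(\alpha)=\Omega(2^k\m(k))$.

Suppose that $\sum g(N)/(N\log^2N)$ converges. The sum of $1/(N\log^2N)$ over $[N_k,N_{k+1})$ is $\Theta(2^{-k})$, so $\sum2^{-k}g(N_{k+3})$ converges too. Its terms are computable, hence $g(N_{k+3})=O(2^k\m(k))$. For $N_{k+2}\le N<N_{k+3}$ this gives $g(N)=O(S_N(\alpha))$.

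Suppose that $g(N)=o(\log N)$. Given $t$, find $k_t\ge t$ with $g(N_{k_t+2})<4^{-t}2^{k_t}$. At $N=N_{k_t+2}$ we get $S_N(\alpha)/g(N)=\Omega(2^t)$.

Finally, suppose that $\sum2^df(2^{-d})=\infty$. For every $u$ the series $\sum_tf(2^{-2u-\lceil\log t\rceil})$ diverges, so we can compute $k_u$ such that its first $N_{k_u}$ terms add up to more than $u$. For large $u$ we have $c\m(k_u)\ge4^{-u}$, and~\eqref{eq:harmonic} gives $\sum_{x\sqsubset\alpha}f(r(x))>u$.
\end{proof}

\subsection*{Boards for the number of prefixes}

To get more than $O(2^d)$ prefixes, \textbf{M} must use each weight for many values of $d$. A similar difficulty appears in the counting problem of ergodic theory, which concerns the number of $i$ with $f(T^ix)/i>1/n$. Assani, Buczolich and Mauldin~\cite{ABM} showed that this number need not be $O(n)$ for integrable $f$; see~\cite{DQ} for a positive result. Their counterexample suggested that we let the size of the weights depend on selected binary digits of the time. No result of these papers is used below.

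Define \emph{spread sets} of non-negative integers by induction. A spread set of rank $0$ is a singleton. A spread set of rank $G+1$ is a union $U=U_0\cup U_1$ of two spread sets of rank $G$ such that
$$\min U_1-\max U_0>p(U),\qquad\text{where }p(U)=1+\max(\diam U_0,\diam U_1).$$
For example, the numbers below $3^G$ with ternary digits $0$ and $2$ form a spread set of rank $G$. We regard a spread set as a binary tree of \emph{parts}.

\begin{lemma}\label{lem:spread}
From a spread set $Z$ of rank $G\ge1$ one can compute a board with the following property. If $\omega$ realizes it with factor $\theta$, then for some $s\in Z$ at least $2^sG/16$ prefixes of $\omega$ have $r(x)\ge\theta2^{-s-1}$.
\end{lemma}

\begin{proof}
Let $n=2^{1+\diam Z}$, and number binary digits from the least significant one, which is digit $0$. Each $j<n$ defines a route in the tree: start at $Z$, and go from a part $U$ to $U_b$, where $b$ is digit $p(U)$ of $j$. The route ends at some $\{\varphi(j)\}$. The numbers $p(U)$ strictly decrease along a route, so for a uniformly random $j$ its $G$ turns are independent fair coins. Put $q_j=2^{\varphi(j)}$.

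Draw an edge $i\to j$ of \emph{mass} $2^{-p}$ if $i<j$, the highest digit in which $i$ and $j$ differ is digit $p\ge1$, and $\varphi(j)-\varphi(i)=p$. Call a set $L$ with maximal element $j$ good if the edges from $L$ to $j$ have total mass at least $G/16$.

For an edge $i\to j$ we have $j-i+1\le2^{p+1}$, so $q_i(j-i+1)\le2^{\varphi(j)+1}$. Also $q_i=2^{\varphi(j)}2^{-p}$. Summing over the edges from a good set to its maximum $j$, we get the stated property with $s=\varphi(j)$.

It remains to check $(*)$. Take $s'<s$ in $Z$, and let $U$ be the smallest part containing both; thus $s'\in U_0$ and $s\in U_1$. Let $G'$ be the rank of $U$ and $p=s-s'$. By the definition of a spread set,
$$p(U)<p\le\diam U<p(V)\qquad\text{for every part }V\supsetneq U.$$
So a route reaches $U$ by reading digits higher than $p$, and then continues by reading $G'$ digits lower than $p$.

Fix $j$ with $\varphi(j)=s$, and count the edges $i\to j$ with $\varphi(i)=s'$. There are none unless digit $p$ of $j$ is $1$. If it is, $i$ must agree with $j$ above digit $p$, have $0$ in digit $p$, and have prescribed values in $G'$ of the $p$ lower digits. This gives $2^{p-G'}$ edges, of total mass $2^{-G'}$. In the same way, for a fixed $i$ with $\varphi(i)=s'$, the edges $i\to j$ with $\varphi(j)=s$ have total mass $2^{-G'}$ or $0$.

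Both $U_0$ and $U_1$ have $2^{G'-1}$ elements. So each turn to the right in the route of a vertex accounts for incoming mass at most $1/2$, and each turn to the left for outgoing mass at most $1/2$. Hence the edges at any vertex have total mass at most $G/2$.

Given $\varphi(j)=s$, digit $p$ of a random $j$ is still a fair coin, since the route does not read it. So a turn to the right accounts on average for incoming mass $1/4$. There are $G/2$ such turns on average, and the total mass of all edges is $nG/8$.

If $|L|>7n/8$, the edges with an end outside $L$ have mass less than $nG/16$. The edges inside $L$ therefore have mass more than $nG/16$, and some $j\in L$ receives at least $G/16$ of it. Then $L\cap[0,j]$ is good.
\end{proof}

\begin{lemma}\label{lem:dense}
If a set contained in $81^u$ consecutive non-negative integers has no spread subset of rank $G$, then it has at most $3^u81^G$ elements.
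\end{lemma}

\begin{proof}
This is clear if $u=0$ or $G=0$. Otherwise divide the interval into $81$ equal pieces. At most two pieces contain spread subsets of rank $G-1$: if three did, the two outer subsets would form a spread set of rank $G$. By induction on $u$, the set has at most $2\cdot3^{u-1}81^G+81\cdot3^{u-1}81^{G-1}=3^u81^G$ elements.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:count}\textup{(b)} and \textup{(c)}]
Apply Lemma~\ref{lem:transfer}(a) to the boards of all spread sets of positive rank. We get an integer $C$ such that every spread set of rank $G\ge1$ contains some $s$ with
\begin{equation}\label{eq:hit}
\max_\omega\nu_{s+C}(\omega)\ge2^sG/16.
\end{equation}
Given $D\ge1$, take the least $u$ with $81^u>D$, and let $G=\lceil u/4\rceil=\Omega(\log D)$. The numbers $s\le D$ that violate~\eqref{eq:hit} for this $G$ contain no spread set of rank $G$. By Lemma~\ref{lem:dense} there are at most $81\cdot9^u=O(\sqrt D)$ of them. This proves (b).

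For (c), shift the ternary example to get a spread set of rank $k$ inside $[3^k,2\cdot3^k)$, and apply Lemma~\ref{lem:transfer}(b) to the corresponding boards. The resulting sequence $\beta$ has, for each $k$ and some $s$ in this interval, at least $2^sk/16$ prefixes with $r(x)\ge c\m(k)2^{-s}$. Put $d=s+\lceil-\log(c\m(k))\rceil$. For large $k$ we have $d\in[3^k,3^{k+1})$ and
$$\nu_d(\beta)=\Omega(\m(k)\,2^d\log d).$$
Given $t$, find $k_t\ge t$ such that $h(d)<4^{-t}\log d$ for all $d\in[3^{k_t},3^{k_t+1})$. For $k=k_t$ we get $\nu_d(\beta)/(2^dh(d))=\Omega(2^t)$.
\end{proof}

\textbf{Remark}. The point of both constructions is that \textbf{M} does not try to control the cuts. Killing a cell costs \textbf{A} eight times the weight placed there, so a cheap defence removes only a small fraction of the cells. A board is a configuration that survives any such removal.

\section{How to keep the sum small}\label{sec:defence}

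Here we prove Lemma~\ref{lem:upper}. Adversary uses the greedy rule of Bauwens and Kuznetsov~\cite{BK}: whenever some path violates the desired bound, push flow along this path. They estimate the cost of this rule by a first moment. We estimate all the moments, in the manner of the John--Nirenberg inequality and its martingale versions~\cite{Garsia}. This is why the bound is $\KP(e)$ rather than $2^{\KP(e)}$.

Fix computable non-decreasing rational approximations to $w_e(x)$ and $\m(d\mid x,e)$ that vanish at stage $s$ unless $e,d,|x|\le s$. Fix also non-increasing integer approximations $\KP_s(e)$ to $\KP(e)\ge1$. Let $W_e(x)=\sum_{y\sqsupseteq x}w_e(y)$; it is approximated by the sum of the approximations.

\textbf{A} builds a flow $b$, initially zero. To \emph{push} an amount to $z$ means to add it to $b(x)$ for all $x\sqsubseteq z$. Call a triple $(e,x,d)$ \emph{active} if, for the current values,
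$$b(x)+W_e(x)<2^dw_e(x).$$
Define the \emph{load} of $x$, again with the current values, by
$$\ell_e(x)=\sum_{d:\ (e,x,d)\text{ is active}}2^{-d}\m(d\mid x,e).$$
It lies in $[0,1]$. At stage $s$, \textbf{A} repeats the following as long as possible. She finds $e\le s$ and $z$ with $|z|\le s$ such that
\begin{equation}\label{eq:violation}
\sum_{x\sqsubseteq z}\ell_e(x)\ge3\KP_s(e).
\end{equation}
Then she pushes to $z$ the least amount that makes some active triple $(e,x,d)$ with $x\sqsubseteq z$ and $d\le s$ inactive. Each push decreases the number of active triples with $e,d,|x|\le s$, so the stage ends.

We claim that the total amount pushed is at most $1$. Perform the pushes one after another at unit speed, each during a half-open time interval. At time $u$ there is then a target $z_u$, and~\eqref{eq:violation} holds throughout each push. Fix $e$ and omit it from the notation. A subscript $u$ will denote the current value at time $u$.

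Let $\sigma_0(x,u)$ be $1$ if $x\sqsubseteq z_u$ and $0$ otherwise. For $n\ge1$ let
$$\sigma_n(x,u)=\sum\ell_u(y_1)\cdots\ell_u(y_n),$$
where the sum is over all $n$-element sets of strings $y$ with $x\sqsubseteq y\sqsubseteq z_u$. Clearly $\int_0^t\sigma_0(x,u)\,du=b_t(x)$. We show by induction that for all $x$ and all times $t$,
\begin{equation}\label{eq:moment}
\int_0^t\sigma_n(x,u)\,du\le W_t(x)\qquad(n\ge1).
\end{equation}
Separating the shortest string of each set, we get $\sigma_n(x,u)\le\sum_{y\sqsupseteq x}\ell_u(y)\sigma_{n-1}(y,u)$. So the integral is at most
$$\sum_{y\sqsupseteq x}\sum_d2^{-d}\m(d\mid y,e)\int_{I(y,d)}\sigma_{n-1}(y,u)\,du,$$
where $I(y,d)$ is the set of times $u<t$ at which $(e,y,d)$ is active. For any $v\in I(y,d)$, the formula for $\sigma_0$ or the induction hypothesis gives
$$\int_0^v\sigma_{n-1}(y,u)\,du\le b_v(y)+W_v(y)<2^dw_v(y)\le2^dw_t(y).$$
Taking the supremum over $v$, we see that the integral over $I(y,d)$ is at most $2^dw_t(y)$. Summation over $d$ and $y$ now gives~\eqref{eq:moment}.

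Let $n=\KP(e)$. During a push made for $e$, the loads along $z_u$ are at most $1$ each and have sum $H\ge3n$. Choosing $n$ different strings one by one, we find
$$n!\,\sigma_n(\Lambda,u)\ge H(H-1)\cdots(H-n+1)\ge(2n)^n,$$
so $\sigma_n(\Lambda,u)\ge2^n$. Since $W(\Lambda)\le1$, inequality~\eqref{eq:moment} shows that the pushes made for $e$ last at most $2^{-\KP(e)}$ in total. The sum of these numbers over $e$ is at most $1$, as claimed.

Thus the limit $b$ is a lower semicomputable flow. By admissibility there is an integer $C\ge0$ such that $b+W_e\le2^C\A$ for all $e$. Let $w_e(x)>0$ and $d(x)=\Delta_e(x)+C+1$. Then $2^{d(x)}w_e(x)>2^C\A(x)$, so $(e,x,d(x))$ is active at all sufficiently late stages. At the end of each stage $s\ge e$, inequality~\eqref{eq:violation} is false for every $z$ with $|z|\le s$. Passing to the limit, we get
$$\sum_{x\sqsubset\omega,\ w_e(x)>0}2^{-d(x)}\m(d(x)\mid x,e)\le3\KP(e).$$
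It remains to note that $2^{-d(x)}\ge2^{-C-1}\rho_e(x)$ and $\m(\Delta+C+1\mid x,e)=\Omega(\m(\Delta\mid x,e))$. Lemma~\ref{lem:upper} is proved, and with it Theorems~\ref{th:main}--\ref{th:count}.

\section{Improvement: how to find a K-trivial set with infinite sum}

A sequence is \emph{K-trivial} if its prefixes satisfy $\m(x)=\Omega(\m(|x|))$. Martin-L\"of random sequences are not K-trivial, and for them $\sum r(x)$ is finite, by the ample excess lemma and the bound $\A(x)=\Omega(2^{-|x|})$. So a finite sum does not imply K-triviality. The converse implication fails as well.

\begin{theorem}
There is a K-trivial c.e.\ set whose characteristic sequence $\omega$ has $\sum_{x\sqsubset\omega}r(x)=\infty$.
\end{theorem}

We adapt the construction of a ``smart'' K-trivial set by Bienvenu, Greenberg, Ku\v cera, Nies and Turetsky~\cite{BGKNT}, where each change of the set is paid for by the probability of the outputs that it refutes.

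\begin{proof}
Let $\A_s$ and $\m_s$ be non-decreasing rational approximations with finite support. Put $\mu(n)=\sum_{k\ge n}\m(k)$ and $\mu_s(n)=\sum_{k\ge n}\m_s(k)$. The current sequence is initially zero. Let $n_1<n_2<\cdots$ be the current positions of its zeros, and $x_i$ its prefix of length $n_i$. We keep a finite set of \emph{discarded} strings, each with a recorded value. Let $E(x)$ be the sum of the values of the discarded strings that extend $x$.

At stage $s$, look for the least $i$ with $n_i\le s$ and
$$\A_s(x_i)>E(x_i)+\mu_s(n_i)+2^{-i}.$$
If there is one, we say that $i$ \emph{acts}. Remove all extensions of $x_i$ from the discarded set, discard $x_i$ with value $\A_s(x_i)$, and fill the positions $n_i,\ldots,s$ with ones.

A discarded string is never again a prefix of the current sequence. So the discarded strings stay pairwise incomparable, and $E(\Lambda)\le1$. Let $\delta_s$ be the increase of $E(\Lambda)$ at stage $s$. Then $\sum\delta_s\le1$, and $\delta_s>\mu_s(n_i)+2^{-i}$ if $i$ acts. Hence each $i$ acts finitely often, and all $n_i$ and $x_i$ stabilize. Let $\omega$ be the limit sequence.

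At each stage $s$, raise the weight of the current prefix of length $k$ to $\m_s(k)$, for all $k$. When $i$ acts, the strings that cease to be prefixes carry weight at most $\mu_s(n_i)<\delta_s$. So the total weight is at most $2$, and $\omega$ is K-trivial.

We claim that $\A(x_i)=O(\mu(n_i))$ for the final values. Since $i$ eventually stops acting, $\A(x_i)$ is at most $\mu(n_i)+2^{-i}$ plus the supremum of $E(x_i)$. The value $E(x_i)$ can grow only at stages $s\ge n_i$, and then by at most $\delta_s$. As $\delta_s=O(\m(s))$, it stays $O(\mu(n_i))$. To handle $2^{-i}$, add weight $2^{-i}$ to every position that the $i$th zero ever occupies. This costs $1$ initially and at most $2\delta_s$ at stage $s$. Therefore $2^{-i}=O(\m(n_i))$, and the claim follows.

Now for every $i$,
$$\sum_{x\sqsubset\omega,\ |x|\ge n_i}r(x)\ge\frac1{\A(x_i)}\sum_{x\sqsubset\omega,\ |x|\ge n_i}\m(x)=\Omega\Bigl(\frac{\mu(n_i)}{\A(x_i)}\Bigr)=\Omega(1),$$
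with a constant independent of $i$. The tails of the series do not tend to zero, so it diverges.
\end{proof}

\section{Another improvement: how fast a pattern is learned}

After reading $x$, Solomonoff's predictor gives the bit $v$ probability $\A(xv)/(\A(x0)+\A(x1))$. Let a \emph{pattern} $T$ be a set of strings decided by a program $e$, and let all prefixes of $\omega$ belong to $T$. Put $x=\omega_1\ldots\omega_{n-1}$, and let $\bar\omega_n=1-\omega_n$. If $x\bar\omega_n\notin T$, the pattern determines the $n$th bit, and we let $\varepsilon_n$ be the probability given to the wrong bit $\bar\omega_n$. Otherwise let $\varepsilon_n=0$.

For programs of length $k$, Bauwens and Kuznetsov~\cite[Theorem~1.1]{BK} bound $\sum\varepsilon_n^\gamma$ by $O(k^{2\gamma}2^{\gamma k})$ for $\gamma>1$, and $\sum_{n\le N}\varepsilon_n$ by $O(k^22^k\log^2N(\log\log N)^2)$. They ask whether bounds polynomial in $k$ hold. Since $\KP(e)=O(k)$, the next theorem says that they do.

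\begin{theorem}
For every fixed $\gamma>1$, uniformly in $e$, $\omega$ and $N\ge2$,
$$\sum_n\varepsilon_n^\gamma=O(\KP(e)),\qquad\sum_{n\le N}\varepsilon_n=O(\KP(e)\log N).$$
\end{theorem}

\begin{proof}
For an arbitrary program $e$, a string $x$ and a bit $v$, let $w_e(xv)=\frac12\min(\A(x0),\A(x1))$ if $e$ accepts all prefixes of $xv$ and rejects $x\bar v$. Let $w_e$ be zero elsewhere. These functions are uniformly lower semicomputable.

They are also admissible. Fix a string $u$. We have $w_e(u)\le\A(u)/2$. The proper extensions $xv$ of $u$ with positive weight have siblings $x\bar v$ that extend $u$. These siblings are pairwise incomparable, since each is rejected while its proper prefixes are accepted. So the proper extensions have total weight at most $\A(u)/2$.

If $\varepsilon_n>0$, then
$$\varepsilon_n\le\min\Bigl(1,\frac{\A(x\bar\omega_n)}{\A(x\omega_n)}\Bigr)=2\rho_e(x\omega_n).$$
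It remains to apply~\eqref{eq:log}, and~\eqref{eq:gauge} with $f(t)=t^{\gamma'}$ for a rational $\gamma'\in(1,\gamma]$.
\end{proof}

\textbf{Remark}. The first bound cannot be made sublinear. Choose a $k$-bit string $z$ by always taking a bit to which the predictor gives probability at most $1/2$, and let $T$ consist of the prefixes of $z000\ldots$. Then $T$ has a program of complexity $O(k)$, and the first $k$ errors are at least $1/2$.

\end{document}
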